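# Bayesian Coarse Correlated Equilibria of First-Price and All-Pay Auctions without the Symmetry Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bayesian coarse correlated equilibria (BCCE) of first-price and all-pay auctions with i.i.d. private values. Ahunbay and Bichler showed that, for suitable priors, every BCCE of a finely discretised auction is near the canonical equilibrium, provided that all buyers always use the same strategy. We remove this proviso. If the prior $F$ has $F(x)/x$ non-increasing, as every concave prior does, then both auctions have a unique BCCE for any number of buyers, and independent no-regret learners approach it at an explicit rate. This includes the first-price auction with uniform values. Under their hypotheses on the prior, we obtain an error of $O(\delta\log(1/\delta))$ on grids of mesh $\delta$, where their bound can be an arbitrarily small power of $\delta$. For all-pay auctions our condition is exact: the BCCE is unique for every number of buyers if and only if $F(x)/x$ is non-increasing. Moreover, their all-pay theorem extends to asymmetric play with two buyers, but becomes false with three.

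## 1 Introduction

One item is sold repeatedly to $N$ buyers by a first-price or an all-pay auction, and valuations are drawn independently from a common prior $F$. The one-shot auction has a single Bayes-Nash equilibrium [6]. Our question is:

> *Must buyers who minimise their regret separately end up playing this equilibrium?*

The time-average of no-regret play is an approximate Bayesian coarse correlated equilibrium (BCCE) [10]. We thus need to know how far an approximate BCCE can be from the equilibrium.

Ahunbay and Bichler [1] bound this distance for BCCE with *symmetric support*, in which every realised profile assigns one common strategy to all buyers. This covers a single learner playing against copies of itself. It does not cover competing learners, whose strategies generally differ in every round. They leave the removal of the assumption open. Their first-price result also excludes the uniform prior, even with symmetric support.

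### 1.1 Contributions

We use the weighted squared Wasserstein-2 distance $D$ of [1]. Call $F$ *star-shaped* if $F(x)/x$ is non-increasing. Our main result requires neither symmetry, monotonicity nor smoothness of the strategies.

**Theorem (informal; Theorems 4.1 & 5.2).** *Let $F$ be star-shaped. Consider any distribution of play with regret at most $\eta$ on grids of mesh $\delta$, and put $\rho=\eta+3\delta$.*

- *In the all-pay auction, $D=O(\rho\log(1/\rho))$.*
- *In the first-price auction, the same bound holds under the hypothesis that [1] places on $F$.*
- *Without that hypothesis, the first-price auction still has $D=O(F(\sqrt\rho\log(1/\rho)))$.*

The dependence on the regret is optimal up to the logarithm, in the last case for the uniform prior. The bound is new even for symmetric support. For $F(x)=x^\alpha$ with $\alpha<1$, it replaces the $O(\delta^\alpha)$ of [1] by $O(\delta\log(1/\delta))$.

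With symmetric support, the all-pay auction needs only a mild condition on the prior [1], and the two-buyer experiments there show no prior dependence. We prove that the mild condition suffices for two buyers. For more buyers the shape of the prior matters, and we determine exactly how.

**Theorem (informal; Theorem 4.6 & Proposition 5.4).** *The all-pay auction has a unique BCCE for every $N$ if and only if $F$ is star-shaped. For each $N\ge3$, the all-pay bound of [1] is false without symmetric support.*

The proof looks at one bid level at a time, and replaces the buyers' bid distributions by their *geometric mean*. This preserves the law of the highest bid, and by the AM–GM inequality it lowers the total winning probability of deviating buyers. A stability estimate then recovers each individual strategy from the slack in this comparison. For priors such as the uniform one, a further argument rules out pooling at low bids.

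### 1.2 Related Work

The closest work is [1], and we use several of its ideas. These are the dual certificates that weight deviations to the equilibrium bid, the weight $(\beta(1)-\beta(\theta))/\theta$, monotone rearrangement of bids, and the reading of a discretised BCCE as an approximate continuous one.

Pavlov [13] shows that with two buyers and independent values, all communication equilibria of the all-pay auction are payoff equivalent to the Bayes-Nash equilibrium. Like his result, our two-buyer bound reflects the fact that this game is strategically zero-sum [11]. He also finds collusive correlated equilibria with three or more buyers under complete information. The random pair of active buyers in Proposition 5.4 is modelled on such constructions. Feldman, Lucier and Nisan [7] study coarse equilibria of first-price auctions under complete information, and Zhang [14] bounds their revenue over all information structures.

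Other results concern narrower classes of algorithms. Feng et al. [8] treat mean-based learners with uniform values after a long exploration phase. For gradient ascent, convergence is proved under complete information in [2, 3]. Bürgermeister et al. [5] give numerical evidence for it in the Bayesian first-price auction.

### 1.3 Organisation of the Paper

Section 2 fixes the model. Section 3 constructs dual certificates for asymmetric profiles. Section 4 applies them to continuous auctions and shows when uniqueness fails. Section 5 passes to discretised auctions and learning, and Section 6 lists what remains open.

## 2 Preliminaries

### 2.1 Auctions and Notions of Equilibria

Let $N\ge2$ and $m=N-1$. The prior $F$ is a continuous, strictly increasing bijection of $[0,1]$, extended by $F(x)=1$ for $x>1$. Buyers have independent uniform types in $[0,1]$, and type $\theta$ has valuation $v(\theta)=F^{-1}(\theta)$. Bids lie in $[0,\bar b]$ with $\bar b\ge1$, and ties are broken uniformly.

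**Notation.** We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ depending only on $N$ and $\bar b$. Lebesgue measure is $|\cdot|$, and integrals $\int_s^g$ are oriented.

A *profile* $\lambda$ consists of Borel maps $\lambda_i:[0,1]\to[0,\bar b]$. Let $X_i(b)$ be the probability that buyer $i$ wins with bid $b$ against $\lambda_{-i}$. Her expected payment $P_i(b)$ is $bX_i(b)$ in the first-price auction and $b$ in the all-pay auction. Put
$$U_i(b,\lambda|\theta)=v(\theta)X_i(b)-P_i(b),\qquad U_i(\lambda|\theta)=U_i(\lambda_i(\theta),\lambda|\theta).$$

The canonical equilibrium strategy is
$$\beta(\theta)=\theta^{-m}\int_0^\theta v(t)\,d(t^m)\ \text{ (first-price)},\qquad \beta(\theta)=\int_0^\theta v(t)\,d(t^m)\ \text{ (all-pay)}.$$
It is continuous and strictly increasing, with $\beta(0)=0$. In both formats it gives type $\theta$ the payoff $V(\theta)=\int_0^\theta(v(\theta)-v(t))\,d(t^m)$. Against opponents who use $\beta$, the bid $\beta(t)$ earns
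$$V(\theta)-\int_t^\theta\big(v(\theta)-v(u)\big)\,d(u^m),\tag{1}$$
which is less than $V(\theta)$ unless $t=\theta$.

**Definition 2.1.** Let $\sigma$ be the law of a random profile, with $\lambda_i(\theta)$ jointly measurable in the randomness and $\theta$, drawn independently of the types. It is a **$\rho$-BCCE** if for all $i$ and $\theta$,
$$r_i(\theta):=\sup_b\mathbb E_\sigma\big[U_i(b,\lambda|\theta)-U_i(\lambda|\theta)\big]\le\rho .$$
A **BCCE** is a $0$-BCCE. It has **symmetric support** if $\lambda_1=\dots=\lambda_N$ almost surely.

The distance to equilibrium is
$$D(\lambda)=\sum_i\int_0^1\theta^{m-1}\frac{(\lambda_i(\theta)-\beta(\theta))^2}{2}\,d\theta,\qquad D(\sigma)=\mathbb E_\sigma D(\lambda).$$
The BCCE is **unique** if every BCCE has $D(\sigma)=0$. This means that almost surely every $\lambda_i$ equals $\beta$ almost everywhere.

### 2.2 Priors and Discretisations

Put $w(\theta)=v(\theta)/\theta$. We use three conditions on $(0,1]$, where $\kappa>0$.

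- **(S)** $w$ is non-decreasing. Equivalently, $F$ is star-shaped.
- **(S$_\kappa$)** $\theta/v(\theta)+\kappa\theta$ is non-increasing. This implies (S).
- **(A$_\kappa$)** $1/v(\theta)+\kappa\theta$ is non-increasing.

The power law $F(x)=x^\alpha$ satisfies (S) exactly when $\alpha\le1$. It satisfies some (S$_\kappa$) when $\alpha<1$, and it always satisfies (A$_{1/\alpha}$).

**Lemma 2.2.** *Under (S), we have $\beta(\theta)\le v(\theta)\le\theta$, the ratio $\beta(\theta)/\theta$ is non-decreasing, and $\beta$ is $m$-Lipschitz. In the first-price auction, moreover,*
$$\beta'=m(v-\beta)/\theta\le mw,\qquad V(\theta)\ge\theta^mv(\theta)/N,\qquad \beta(\theta)\ge v(\theta/2)/2 .$$

*Proof.* We have $w\le w(1)=1$. In the first-price auction,
$$\beta(\theta)=\int_0^1v(\theta u)\,d(u^m)=\theta\int_0^1w(\theta u)\,mu^m\,du.$$
The first form gives $\beta(\theta)\ge v(\theta/2)/2$. The second shows that $\beta/\theta$ is non-decreasing and that $\beta\le mv/N$. Hence $V=\theta^m(v-\beta)\ge\theta^mv/N$. Differentiating $\theta^m\beta$ gives the formula for $\beta'$. The all-pay bid is $\theta^m$ times the first-price bid, and has derivative $m\theta^{m-1}v\le m$. ∎

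**Definition 2.3.** A **$\delta$-discretisation** consists of a non-decreasing map $\hat v:[0,1]\to[0,1]$ with finite range and $|\hat v-v|\le\delta$, together with a finite bid set $\hat B\subseteq[0,\bar b]$ that contains $0$ and $\bar b$ and has gaps at most $\delta$. Type $\theta$ has valuation $\hat v(\theta)$, and strategies depend only on this valuation. An $\eta$-BCCE is defined as above, with all bids and deviations in $\hat B$.

The $\delta$-fine discretisations of [1, Section 5] are $2\delta$-discretisations. For these, [1, Theorem 5.7] shows that every exact BCCE with symmetric support satisfies
$$D(\sigma)=O\Big(\int_0^1\min\{1,4\delta/v(\theta)\}\,d\theta\Big).\tag{2}$$
It assumes a smooth $v$, with (S$_\kappa$) in the first-price auction and (A$_\kappa$) in the all-pay auction. We use (2) only for comparison.

## 3 Dual Certificates for Asymmetric Profiles

In this section we fix one profile $\lambda$. For a weight $\epsilon\ge0$, let
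$$R_\epsilon(\lambda)=\sum_i\int_0^1\epsilon(\theta)\big[U_i(\beta(\theta),\lambda|\theta)-U_i(\lambda|\theta)\big]\,d\theta .$$
The equilibrium constraints bound the expectation of $R_\epsilon$ from above, so we want to bound $D$ by $R_\epsilon$. We write $R$ when $\epsilon=1/\theta$, and $R^\beta$ when $\epsilon=(\beta(1)-\beta(\theta))/\theta$.

Except in Proposition 3.5, we assume (S). We also assume there that $\lambda$ is *tame*, meaning that each $\lambda_i(\theta)/\theta$ is bounded. Then the integrands of $R$ and $R^\beta$ are bounded.

For a bid level $b\in(0,\bar b)$ define
$$G_i=|\{\lambda_i\le b\}|,\qquad M_i=\prod_{j\ne i}G_j,\qquad g=\Big(\prod_jG_j\Big)^{1/N},\qquad s=|\{\beta\le b\}| .$$
Tameness gives $G_i>0$. Also $X_i(b)=M_i(b)$ for all but countably many $b$. We measure three defects at level $b$:
$$A=\sum_iM_i-Ng^m,\qquad J_i=\int_0^1\frac{\mathbb I[\lambda_i(\theta)>b]-\mathbb I[\theta>G_i]}{\theta}\,d\theta,\qquad h=\int_s^gt^{m-1}(\beta(t)-b)\,dt .$$
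They record asymmetry, non-monotonicity, and the displacement of the geometric mean. We have $A\ge0$ by the AM–GM inequality, and $h\ge0$ because $\beta$ increases. The sets $\{\lambda_i>b\}$ and $(G_i,1]$ have equal measure. So if $S_i$ is their symmetric difference,
$$J_i=\int_{S_i}|1/\theta-1/G_i|\,d\theta\ge0.\tag{3}$$
Finally, put
$$\Delta=\int_0^{\beta(1)}\Big(\frac Am+\sum_iM_iJ_i\Big)db+\int_{\beta(1)}^{\bar b}(1-g)\,db,\qquad H=N\int_0^{\beta(1)}h\,db .$$

### 3.1 From Defects to Distance

**Lemma 3.1.** *In both formats, $D(\lambda)\lesssim\Delta+H$.*

*Proof.* For $x,y\ge0$, the number $(x-y)^2/2$ is the integral of $|y-b|$ over the levels $b$ between $x$ and $y$. The levels with $y\le2b$ contribute at least a quarter of it, since they include the half of the interval nearest to $y$. Hence $D(\lambda)\le4\sum_i\int_0^{\bar b}d_i(b)\,db$, where
$$d_i(b)=\int_{\{\beta\le2b\}}\theta^{m-1}|\beta(\theta)-b|\cdot\big|\mathbb I[\lambda_i(\theta)>b]-\mathbb I[\theta>s]\big|\,d\theta .$$
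For $b\ge\beta(1)$, we have $d_i\le\bar b(1-G_i)\le\bar b(1-g^N)\le N\bar b(1-g)$.

Now let $b=\beta(s)<\beta(1)$. We show that $d_i\lesssim h+A+M_iJ_i$. As $\beta(\theta)/\theta$ is non-decreasing, $\beta(\theta)\le2b$ implies $\theta\le2s$. Thus $d_i\lesssim bs^m$. This crude bound settles two cases.

- If $g\le s/4$, then $b-\beta(t)\ge b/2$ on $[s/4,s/2]$, so $h\gtrsim bs^m$.
- If $g\ge4s$, then $\beta(t)-b\ge b$ on $[2s,4s]$, so $h\gtrsim bs^m$.

So suppose $s/4<g<4s$, and put $z_j=\ln(g/G_j)$. Since $\sum_jz_j=0$ and $M_j=g^me^{z_j}$,
$$A=g^m\sum_j(e^{z_j}-1-z_j)\gtrsim s^m\sum_j\min\{z_j^2,1\}.$$
If some $|z_j|>1$, the crude bound again suffices. Otherwise all $G_j$ are within constant factors of $s$, and
$$s^m\lesssim M_i,\qquad s^{m-1}(G_i-g)^2\lesssim A,\qquad s^{m-1}(\beta(g)-b)^2\lesssim h.\tag{4}$$
The last inequality uses $\beta'\le m$, which gives $\int_s^g(\beta(t)-b)\,dt\ge(\beta(g)-b)^2/(2m)$.

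A type contributing to $d_i$ lies between $s$ and $g$, or between $g$ and $G_i$, or in $S_i$. Types of the first kind contribute at most $h$. Let $E$ be the set of types in $[0,2s]$ of the other two kinds, and let $Q=\int_E|\theta-G_i|\,d\theta$. By (3),
$$Q\lesssim(G_i-g)^2+s^2J_i.$$
Also $|E|^2\le4Q$, because an interval centred at $G_i$ minimises $Q$ among sets of given measure. Therefore
$$\int_E|\beta-b|\,d\theta\le mQ+|E|\big(m|G_i-g|+|\beta(g)-b|\big)\lesssim s^2J_i+(G_i-g)^2+(\beta(g)-b)^2 .$$
Multiply by $(2s)^{m-1}$ and apply (4). ∎

### 3.2 First-Price Auctions

Let $\lambda_i^\uparrow$ be the non-decreasing rearrangement of $\lambda_i$, so that $\{\lambda_i^\uparrow>b\}=(G_i,1]$. The profile $\lambda^\uparrow$ is tame and has the same functions $G_i$, $X_i$ and $P_i$ as $\lambda$. The next lemma is an asymmetric counterpart of the transport lemma of [1].

**Lemma 3.2.** *In the first-price auction, $R(\lambda)\ge R(\lambda^\uparrow)+\sum_i\int_0^{\bar b}M_iJ_i\,db$.*

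*Proof.* The deviation payoffs agree for the two profiles, so
$$R(\lambda)-R(\lambda^\uparrow)=\sum_i\int_0^1w\big(X_i(\lambda_i^\uparrow)-X_i(\lambda_i)\big)d\theta+\sum_i\int_0^1\frac{P_i(\lambda_i)-P_i(\lambda_i^\uparrow)}{\theta}\,d\theta .$$
The first sum is non-negative by the rearrangement inequality [9], as $w$ and $X_i$ are non-decreasing.

For $b<b'$ we have $P_i(b')-P_i(b)\ge(b'-b)X_i(b')\ge\int_b^{b'}M_i$. So $P_i(b)$ is the sum of $\int_0^bM_i$ and a non-decreasing function vanishing at $0$. The former contributes exactly $\int M_iJ_i\,db$ to the second sum. The latter contributes a non-negative amount, again by rearrangement, as $1/\theta$ decreases. ∎

Run the auction with profile $\lambda$. Let $\Theta$ be the winner's type, $Y\ge\Theta$ the highest type, and $B$ the highest bid. A plain $\mathbb E$ denotes expectation over types and tie-breaking. Put
$$Z(\lambda)=\mathbb E\big[w(\Theta)(\beta(Y)-\beta(\Theta))\big].$$

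**Proposition 3.3.** *In the first-price auction:*

1. $R\ge\mathbb E[w(Y)-w(\Theta)]+\mathbb E[B(Y-\Theta)]$;
2. $R\ge\Delta$;
3. $R^\beta\ge H-Z$.

*Proof.* Let $\epsilon(\theta)=k(\theta)/\theta$, where $k:[0,1]\to[0,1]$ is non-increasing. Define
$$\Gamma=\mathbb E\big[(\epsilon v)(Y)-(\epsilon v)(\Theta)\big]+\mathbb E\big[B(\epsilon(\Theta)-\epsilon(Y))\big].$$
The weighted payoffs from following $\lambda$ sum to $\mathbb E[\epsilon(\Theta)(v(\Theta)-B)]$. Since $\epsilon(v-\beta)=k\beta'/m$, the substitution $b=\beta(\theta)$ shows that the weighted deviation payoffs sum to $\frac1m\int_0^{\beta(1)}k(s)\sum_iM_i\,db$. Hence
$$R_\epsilon=\Gamma-\mathbb E[(\epsilon v)(Y)]+\int_0^{\beta(1)}\frac{k(s)}m(A+Ng^m)\,db+\int_0^{\bar b}\mathbb E\big[\epsilon(Y)\mathbb I[B>b]\big]\,db.\tag{5}$$
The events $\{B>b\}$ and $\{Y>g\}$ both have probability $1-g^N$. As $\epsilon$ is non-increasing,
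$$\mathbb E\big[\epsilon(Y)\mathbb I[B>b]\big]\ge\mathbb E\big[\epsilon(Y)\mathbb I[Y>g]\big]=N\int_g^1k(t)t^{m-1}dt.\tag{6}$$
At the equilibrium profile, $R_\epsilon=\Gamma=A=0$ and $g=s$, and (6) is an equality. Subtracting that instance of (5) gives
$$\begin{aligned}R_\epsilon\ge\Gamma&+\int_0^{\beta(1)}\Big[\frac{k(s)A}m+N\int_s^g(k(s)-k(t))t^{m-1}dt\Big]db\\&+N\int_{\beta(1)}^{\bar b}\int_g^1k(t)t^{m-1}dt\,db.\end{aligned}\tag{7}$$

Take $k=1$. Then $R\ge\Gamma$, and part 1 follows from $1/\Theta-1/Y\ge Y-\Theta$. For part 2, apply (7) to $\lambda^\uparrow$. Use $\Gamma\ge0$ and $N\int_g^1t^{m-1}dt\ge1-g$, and then apply Lemma 3.2.

For part 3, take $k=\beta(1)-\beta$. Then $k(s)-k(t)=\beta(t)-b$ for $b<\beta(1)$, so $R^\beta\ge\Gamma+H$. Finally,
$$k(Y)w(Y)-k(\Theta)w(\Theta)\ge w(\Theta)(k(Y)-k(\Theta)),$$
which gives $\Gamma\ge-Z$. ∎

### 3.3 All-Pay Auctions

Suppose that $\epsilon v$ is non-decreasing. Then
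$$\sum_i\int_0^1\epsilon vX_i(\lambda_i)\,d\theta=\mathbb E[(\epsilon v)(\Theta)]\le\mathbb E[(\epsilon v)(Y)]=N\int_0^1\epsilon v\theta^m d\theta.$$
In the all-pay auction this yields
$$\begin{aligned}R_\epsilon\ge{}&\int_0^{\beta(1)}\frac{\epsilon(s)}{ms^{m-1}}\Big(\sum_iM_i-Ns^m\Big)db\\&+\sum_i\int_0^{\bar b}\!\!\int_0^1\epsilon(\theta)\big(\mathbb I[\lambda_i(\theta)>b]-\mathbb I[\theta>s]\big)\,d\theta\,db.\end{aligned}\tag{8}$$
In the first term we substituted $b=\beta(\theta)$, using $\beta'=m\theta^{m-1}v$. The second term equals $\sum_i\int\epsilon(\lambda_i-\beta)\,d\theta$.

**Proposition 3.4.** *In the all-pay auction, $R\ge\Delta+H$.*

*Proof.* Take $\epsilon=1/\theta$, so that $\epsilon v=w$. The inner integral in the second line of (8) is $J_i+\ln(s/G_i)$. For $b<\beta(1)$, the total integrand is therefore
$$\frac{A}{ms^m}+\sum_iJ_i+N\int_s^gt^{m-1}(s^{-m}-t^{-m})\,dt .$$
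The numbers $s^{-m}-t^{-m}$ and $\beta(t)-\beta(s)$ have the same sign, and
$$|s^{-m}-t^{-m}|\ge|t^m-s^m|\ge|\beta(t)-\beta(s)|.$$
So the integrand is at least $A/m+\sum_iM_iJ_i+Nh$. For $b\ge\beta(1)$ it is $\sum_iJ_i+N\ln(1/g)\ge1-g$. ∎

With two buyers, or with a symmetric profile, we have $\sum_iM_i=\sum_iG_i^m$. The buyers can then be treated separately, and neither (S) nor tameness is needed.

**Proposition 3.5.** *Consider the all-pay auction under (A$_\kappa$). Put $K=\bar b+2N/\kappa$ and $\epsilon(\theta)=K-\theta^{m-1}\beta(\theta)$. If $N=2$ or $\lambda$ is symmetric, then $R_\epsilon(\lambda)\ge D(\lambda)$.*

*Proof.* We have $\epsilon\ge2N/\kappa$. Since $\beta\le\theta^mv$, also $-\epsilon'\le2Nv$. For $0<t<\theta$, condition (A$_\kappa$) gives $v(\theta)-v(t)\ge\kappa(\theta-t)v(\theta)v(t)$. Thus
$$(\epsilon v)(\theta)-(\epsilon v)(t)=\epsilon(\theta)(v(\theta)-v(t))-(\epsilon(t)-\epsilon(\theta))v(t)\ge0,$$
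and (8) applies.

Now $D(\lambda)$ is the second line of (8) with $\theta^{m-1}(b-\beta(\theta))$ in place of $\epsilon(\theta)$. Subtracting $D(\lambda)$ thus leaves the weight $f_b(\theta)=K-b\theta^{m-1}$ in that line. This weight is non-negative, so levels $b\ge\beta(1)$ contribute non-negatively. It is also non-increasing, so the inner integral is at least $-\int_s^{G_i}f_b$.

For $b<\beta(1)$ we have $\epsilon(s)/s^{m-1}=Ks^{1-m}-b$. Using $\sum_iM_i=\sum_iG_i^m$, such a level contributes at least
$$\sum_i\int_s^{G_i}\big[(Ks^{1-m}-b)t^{m-1}-f_b(t)\big]dt=K\sum_i\int_s^{G_i}\big[(t/s)^{m-1}-1\big]dt\ge0.\qquad∎$$

## 4 Bayesian CCE of Continuous Auctions

### 4.1 Uniqueness without Support Assumptions

**Theorem 4.1.** *Let $\sigma$ be a $\rho$-BCCE with $0<\rho\le1$, and put $L=\ln(e/\rho)$.*

1. *In the first-price auction under (S$_\kappa$), $D(\sigma)\lesssim(1+1/\kappa)\rho L$.*
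2. *In the first-price auction under (S), $D(\sigma)\lesssim F(\sqrt\rho\,L)$.*
3. *In the all-pay auction under (S), $D(\sigma)\lesssim\rho L$.*
4. *In the all-pay auction under (A$_\kappa$), if $N=2$ or $\sigma$ has symmetric support, then $D(\sigma)\le N(\bar b+2N/\kappa)\rho$.*

*Proof of parts 1, 3 and 4.* Part 4 follows by taking expectations in Proposition 3.5, since $0\le\epsilon\le K$.

For the other parts, we first modify $\sigma$ so that all types $\theta\le\rho$ bid $\beta(\theta)$. This changes $D(\sigma)$ by at most $N\bar b^2\rho$. It changes the bids that a buyer faces with probability at most $m\rho$. So afterwards $r_i(\theta)\le\rho+2m\bar b\rho$ for $\theta>\rho$. For $\theta\le\rho$, Lemma 2.2 gives $r_i(\theta)\le v(\theta)+\beta(\theta)\le2\theta$.

From now on $\sigma$ is the modified law. Its profiles satisfy $\lambda_i(\theta)\le\bar b\theta/\rho$, so they are tame and Fubini's theorem applies to $R$ and $R^\beta$. Since $\int_0^1\min\{\theta,\rho\}\,d\theta/\theta=\rho L$,
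$$\sum_i\int_0^1\frac{r_i(\theta)}\theta\,d\theta\lesssim\rho L,\qquad\mathbb E_\sigma R\lesssim\rho L,\qquad\mathbb E_\sigma R^\beta\lesssim\rho L.\tag{9}$$
Part 3 now follows from Lemma 3.1 and Proposition 3.4.

In the first-price auction, Lemma 3.1 and Proposition 3.3 give $D(\lambda)\lesssim R+R^\beta+Z$. Hence
$$D(\sigma)\lesssim\rho L+\mathbb E_\sigma Z,\qquad\text{where}\quad Z\le m\,\mathbb E[w(\Theta)w(Y)(Y-\Theta)]\tag{10}$$
because $\beta'\le mw$. Under (S$_\kappa$) we have $\kappa(Y-\Theta)\le1/w(\Theta)-1/w(Y)$. So
$$Z\le(m/\kappa)\,\mathbb E[w(Y)-w(\Theta)]\le(m/\kappa)R,$$
which proves part 1. ∎

Under (S) alone, $w$ may be constant. Then $R$ detects misallocation only when the price is not too low. To show that low prices are rare, we use deviations to the equilibrium bids of slightly lower types. This is an approximate form of the envelope argument of [12].

**Lemma 4.2.** *Consider the first-price auction under (S), with $\sigma$ modified as above. Put $x(\theta)=\mathbb E_\sigma X_1(\beta(\theta))$. If $a\le1/2$ and $v(a)\ge\rho$, then $x(a)\lesssim a^m+\rho L^2/v(a)$.*

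*Proof.* Let
$$e_i(\theta)=\sup_b\mathbb E_\sigma\big[U_i(b,\lambda|\theta)-U_i(\beta(\theta),\lambda|\theta)\big]\ge0.$$
By (9) and $R\ge0$,
$$\sum_i\int_0^1\frac{e_i(\theta)}\theta\,d\theta=\sum_i\int_0^1\frac{r_i(\theta)}\theta\,d\theta-\mathbb E_\sigma R\lesssim\rho L.\tag{11}$$
Put $\tau=1/(2N^2L)$ and $y(\theta)=x(\theta)/\theta^m$. For $t=e^{-\tau}\theta$, the deviation to $\beta(t)$ gives
$$V(\theta)y(\theta)+e_1(\theta)\ge y(t)\,t^m(v(\theta)-\beta(t)).$$
By (1) and Lemma 2.2,
$$t^m(v(\theta)-\beta(t))\ge V(\theta)-(v(\theta)-v(t))\,m\tau\theta^m\ge V(\theta)\Big(1-Nm\tau\ln\frac{v(\theta)}{v(t)}\Big).$$

Take $\theta_0\in[a,ae^\tau)$ and $\theta_j=e^{j\tau}\theta_0$. Let $n$ be the last index with $\theta_n\le1$. For $1\le j\le n$ we have shown
$$y(\theta_j)\ge(1-c_j)\,y(\theta_{j-1})-\frac{e_1(\theta_j)}{V(\theta_j)},\qquad c_j=Nm\tau\ln\frac{v(\theta_j)}{v(\theta_{j-1})} .$$
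The $c_j$ are non-negative and sum to at most $Nm\tau\ln(1/v(a))\le1/2$. So $\prod_j(1-c_j)\ge1/2$. Also $y(\theta_n)\le e^{m\tau}\le2$ and $V(\theta_j)\ge\theta_0^mv(a)/N$. Iterating the inequality gives
$$x(a)\le x(\theta_0)\le8a^m+\frac{2N}{v(a)}\sum_{j=1}^ne_1(\theta_j).$$
Now choose $\ln\theta_0$ uniformly from its interval. The last sum has mean at most $\tau^{-1}\int_0^1e_1(\theta)\,d\theta/\theta$, which is $\lesssim\rho L^2$ by (11). ∎

*Proof of Theorem 4.1, part 2.* Put $u=\sqrt\rho\,L\ge\rho L$. If $F(u)>1/4$, the claim is trivial. Otherwise let $a=2F(u)$. Then $v(a)\ge u$, and $\beta(a)\ge u/2$ by Lemma 2.2. Split according to whether $B\ge\beta(a)$. By (10), $w\le1$ and Proposition 3.3(1),
$$Z\le m\,\mathbb E[Y-\Theta]\le m\Big(\frac R{\beta(a)}+\Pr[B<\beta(a)]\Big)\le m\Big(\frac{2R}u+X_1(\beta(a))\Big).$$
By (9) and Lemma 4.2, $\mathbb E_\sigma Z\lesssim a+\rho L^2/u=2F(u)+u$. Condition (S) gives $u\le F(u)$, so (10) completes the proof. ∎

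A BCCE is a $\rho$-BCCE for every $\rho>0$. Letting $\rho\to0$ gives uniqueness.

**Corollary 4.3.** *If $F$ is star-shaped, then both auctions have a unique BCCE for every $N\ge2$.*

**Example 4.4 (optimality in $\rho$).** Let all buyers bid $0$ with probability $q\le1/2$, and follow $\beta$ otherwise. Mixtures of this form appear in the experiments of [1]. For any prior this is a $q$-BCCE with $D(\sigma)$ proportional to $q$. So parts 1, 3 and 4 are optimal in $\rho$, up to the factor $L$.

Now take the first-price auction with $N=2$ and uniform values. Type $\theta$ earns $(1-q)\theta^2/2+q\theta/2$. A deviation to $b\le\theta$ earns at most
$$(\theta-b)\big(q+2(1-q)b\big)\le\frac{(1-q)\theta^2}2+\frac{q\theta}2+\frac{q^2}{8(1-q)}.$$
Thus $\sigma$ is a $q^2/4$-BCCE, while $D(\sigma)=q/12$. The square root in part 2 is therefore necessary.

### 4.2 Priors with Non-Unique BCCE

For first-price auctions, we extend the construction of [1, Example 4.11], which treats $N=\alpha=2$.

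**Proposition 4.5.** *If $\sup_{\theta>0}(1-\beta(\theta)/v(\theta))<1/N$, then the first-price auction has a non-unique BCCE. In particular, for $F(x)=x^\alpha$ and any $N\ge2$, the BCCE is unique if and only if $\alpha\le1$.*

*Proof.* Choose $d\in(0,1)$ such that $\gamma=(1-d)^m/N$ exceeds the supremum. In the profile $\hat\lambda$, types above $d$ bid $0$, and a type $\theta\le d$ bids
$$(1-d+\theta)^{-m}\int_0^\theta v(u)\,m(1-d+u)^{m-1}du.$$
These bids increase continuously and strictly from $0$. Imitating a type $t\in(0,d]$ earns
$$v(\theta)(1-d+t)^m-\int_0^tv(u)\,m(1-d+u)^{m-1}du,$$
which is largest at $t=\theta$. Bidding $0$, or above all of these bids, is no better. So types $\theta\le d$ best respond in $\hat\lambda$. Types $\theta>d$ earn $\gamma v(\theta)$.

Play $\hat\lambda$ with probability $q$, and $\beta$ otherwise. Types up to $d$ have no regret. Let $\ell(\theta,b)\ge0$ be the loss from bidding $b$ rather than $\beta(\theta)$ against $\beta$. A type $\theta>d$ who deviates to $b$ gains at most
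$$-(1-q)\,\ell(\theta,b)+q\big((v(\theta)-b)_+-\gamma v(\theta)\big).$$
This is non-positive if $b\ge(1-\gamma)v(\theta)$. On the compact set where $\theta\ge d$ and $b\le(1-\gamma)v(\theta)$, we have $b<\beta(\theta)$. The continuous function $\ell$ thus has a positive minimum there. Hence the mixture is a BCCE for small $q>0$.

For the power law, $1-\beta/v=1/(m\alpha+1)$, which is below $1/N$ when $\alpha>1$. Corollary 4.3 covers $\alpha\le1$. ∎

For all-pay auctions, any violation of (S), however slight or local, can be exploited by sufficiently many buyers. They draw a random priority order, and the types in the offending interval bid on separate rungs of a ladder according to their priority.

**Theorem 4.6.** *The all-pay auction has a unique BCCE for every $N\ge2$ if and only if $F$ is star-shaped. If $F$ is not star-shaped, then for all large $N$ some BCCE gives every type at least $V(\theta)$, and gives an interval of types strictly more.*

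*Proof.* By Corollary 4.3, it suffices to prove the second statement.

*The interval.* Take $0<p_0<p_1\le1$ with $w(p_0)>w(p_1)$. For small $c\in(0,v(p_0))$, the function $(v(\theta)-c)/\theta$ is still larger at $p_0$ than at $p_1$. Let $p>p_0$ minimise it on $[p_0,p_1]$. Put
$$r=p_0/p,\qquad\gamma=1-c/v(p),\qquad\xi=(1-\gamma)/4.$$
These numbers lie in $(0,1)$ and do not depend on $N$. The choice of $p$ gives
$$v(pt)\ge v(p)\big(1-\gamma(1-t)\big)\qquad(r\le t\le1).\tag{12}$$

*The strategies.* Types outside $(p_0,p]$ follow $\beta$. Draw a uniformly random ranking of the buyers. Independently draw a shift $\Xi$, equal to $\xi$ with probability $\gamma$ and uniform on $[0,1)$ otherwise. For $\theta\in(p_0,p]$ define
$$x=\frac{p-\theta}{p-p_0},\qquad y=(x-\Xi)\bmod1,\qquad\pi=1-(1-r)y\in(r,1].$$
A buyer of this type and of rank $j$ receives the score $z=r^{j-1}\pi$. She bids
$$\Phi(z)=\beta\big(p\,\mu(z)^{1/m}\big),\qquad\text{where}\quad\mu(z)=\frac zN\Big(\frac{j-1}r+\frac1\pi+N-j\Big).$$
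Each $z\in(r^N,1]$ determines $j$ and $\pi$. The function $\mu$ is continuous and strictly increasing, with $\mu(r^N+)=r^m$ and $\mu(1)=1$. So $\Phi$ is an increasing bijection from $(r^N,1]$ onto $(\beta(p_0),\beta(p)]$.

*Deviations.* The map $x\mapsto y$ preserves measure. So, given the ranking and the shift, bid distributions have no atoms, and a buyer of rank $l$ bids below $\Phi(r^{j-1}\pi)$ with probability
$$pr\ \text{ if }l<j,\qquad p\pi\ \text{ if }l=j,\qquad p\ \text{ if }l>j.\tag{13}$$
The product of these $N$ numbers is $p^Nz$. Averaging over the deviator's rank, the fixed bid $\Phi(z)$ wins with probability $p^m\mu(z)$. Hence the bid $\beta(t)$ wins with probability $t^m$ for $t\in(p_0,p]$, and the same is immediate for all other $t$.

A deviator thus faces the same winning probabilities as in equilibrium, and can earn at most $V(\theta)$. Types outside $(p_0,p]$ earn exactly $V(\theta)$.

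*Payoffs on the ladder.* Let $\theta\in(p_0,p]$, and measure payoffs in units of $p^mv(p)$. By (13), at rank $j$ this type wins with probability $p^mr^{j-1}$. Since $\beta(t)\le t^mv(p)$ for $t\le p$, her payment in these units is at most
$$\mu(z)\le r^{j-1}\Big(\pi+\frac j{rN}\Big).$$
By (12), $v(\theta)/v(p)-\pi\ge(1-r)(y-\gamma x)$. Averaging over $j$ and $\Xi$, she earns at least
$$\frac{1-r^N}N\big(\mathbb E_\Xi y-\gamma x\big)-\frac1{r(1-r)^2N^2}.$$
Now $\mathbb E_\Xi y=\gamma(x-\xi+\mathbb I[x<\xi])+2\xi$. So her payoff is at least
$$\frac{\gamma\,\mathbb I[x<\xi]+\xi}N-O(N^{-2}),\tag{14}$$
uniformly in $\theta$.

It remains to bound $V(\theta)$ in the same units. If $x\ge\xi$, it is at most $(\theta/p)^m\le(1-(1-r)\xi)^m$, which is exponentially small. If $x<\xi$, we use $V(\theta)\le V(p)$ and (12) to bound it by
$$r^m+\gamma\int_0^1(1-t)\,d(t^m)=r^m+\gamma/N.$$
For large $N$, (14) is strictly larger in both cases. ∎

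## 5 From the Continuous to the Discrete

### 5.1 Distance Bounds for Independent Learners

The following is [1, Proposition 5.1], adapted to allow positive regret.

**Lemma 5.1.** *An $\eta$-BCCE of a $\delta$-discretisation is an $(\eta+3\delta)$-BCCE of the continuous auction.*

*Proof.* A deviation $b>v(\theta)$ earns at most $0$, which the bid $0$ guarantees in the discretised auction. If $b\le v(\theta)$, round $b$ up to $\hat B$ and replace $v(\theta)$ by $\hat v(\theta)$. The winning probability does not fall, so in either format the deviation payoff falls by at most $2\delta$. Replacing $v$ by $\hat v$ changes the payoff from following $\sigma$ by at most $\delta$. ∎

Combined with Theorem 4.1, this proves our main result.

**Theorem 5.2.** *Let $\sigma$ be any $\eta$-BCCE of any $\delta$-discretisation. Suppose that $\rho=\eta+3\delta\le1$, and put $L=\ln(e/\rho)$. There is a constant $C$, depending only on $N$ and $\bar b$, for which $D(\sigma)$ is bounded as follows.*

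| Auction | Prior | Further restriction | Bound on $D(\sigma)$ |
|---|---|---|---|
| first-price | (S$_\kappa$) | none | $C(1+1/\kappa)\rho L$ |
| first-price | (S) | none | $C\,F(\sqrt\rho\,L)$ |
| all-pay | (S) | none | $C\rho L$ |
| all-pay | (A$_\kappa$) | $N=2$, or symmetric support | $N(\bar b+2N/\kappa)\rho$ |

For $4\delta\le1$, the integral in (2) is at least $4\delta$. Under (S) it is at least $4\delta\ln(e/(4\delta))$. So the first and last rows contain [1, Theorem 5.7], up to factors independent of $\delta$. For $F(x)=x^\alpha$ with $\alpha<1$ that integral has order $\delta^\alpha$, and the improvement is polynomial.

**Corollary 5.3.** *Let the buyers play a $\delta$-discretisation for $T$ rounds, with their own mixed strategies in each round. Suppose that every valuation of every buyer has average ex-interim external regret at most $\eta$. Then the average over rounds of the expected distance $D(\lambda)$ obeys the bounds of Theorem 5.2, under the same hypotheses.*

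*Proof.* Draw a round uniformly, and then draw pure strategies independently from that round's mixed strategies. The resulting law is an $\eta$-BCCE. ∎

For instance, take $\bar b=1$ and grids $\{0,1/n,\dots,1\}$. With full ex-interim feedback, Hedge has average regret $O(\sqrt{\ln n/T})$ [4]. After $T=\lceil n^2\ln n\rceil$ rounds, the average distance is $O(\ln n/n)$ in the first and third rows. It is $O(\ln n/\sqrt n)$ in the first-price auction with uniform values.

### 5.2 All-Pay Auctions with Three or More Buyers

The restriction in the last row cannot be removed for any $N\ge3$, even for exact BCCE.

**Proposition 5.4.** *Let $N\ge3$, $\bar b=2$ and $d=1/(100N)$, and suppose that $F(0.95)\le d$. There is $c>0$ such that every $\delta$-discretisation of the all-pay auction with $\delta\le d$ has a BCCE with $D(\sigma)\ge c$.*

The hypothesis holds for $F(x)=x^\alpha$ with $\alpha\ge20\ln(100N)$, and this prior satisfies (A$_{1/\alpha}$).

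*Proof.* Call a discrete valuation *high* if it is at least $0.94$, and *low* otherwise. Every type $\theta>d$ has a high valuation. Put
$$\psi(t)=\frac{2t+(N-2)t^2}N.$$
This is an increasing bijection of $[0,1]$ with $\psi'\le2$ and $\int_0^1\psi=(N+1)/(3N)\le4/9$.

Draw a uniformly random pair of *active* buyers, and an independent uniform $t_i\in[0,1]$ for each of them. High valuations of an active buyer bid $\psi(t_i)+3d$, rounded up to $\hat B$. High valuations of inactive buyers bid $0$.

With this behaviour fixed, the pairs (buyer, low valuation) face a finite game, whose payoffs are averaged over the draws above. Let them play a mixed Nash equilibrium of it, independently of those draws. Then low valuations have no regret.

Fix a bid $b$, and let $t=\psi^{-1}(\min\{1,(b-3d)_+\})$. Each active opponent independently bids at most $b$ with probability at most $y=\min\{1,d+t\}$. A buyer has one active opponent with probability $2/N$, and two otherwise. So $b$ wins with probability at most
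$$\psi(y)\le(b-3d)_++2d.$$
Thus every fixed bid earns at most $2d$, and bids $b\ge3d$ make a loss. In particular, low valuations bid below $3d$.

An active buyer with a high valuation therefore beats every inactive buyer and every low valuation. By symmetry between the two active buyers, she wins with probability at least $1/2$. When inactive she earns at least $0$. Her overall payoff is at least
$$\frac2N\Big(0.47-\frac49-4d\Big)>\frac2{100N}=2d.$$
So we have a BCCE. The inactive buyers alone give $D(\sigma)\ge\frac{N-2}2\int_d^1\theta^{m-1}\beta(\theta)^2\,d\theta>0$. ∎

## 6 Future Directions & Open Questions

For star-shaped priors, vanishing external regret alone drives competing buyers towards the canonical equilibrium in both formats. Two questions remain.

First, our lower bounds concern the regret and not the mesh. We do not know the optimal dependence on $\delta$ for exact BCCE. For the first-price auction with uniform values we prove $O(\sqrt\delta\log(1/\delta))$, whereas the two-buyer experiments of [1] suggest $O(\delta)$.

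Second, Theorem 4.6 characterises the priors for which the all-pay BCCE is unique for all $N$ at once. We have no characterisation for a fixed $N\ge3$. For first-price auctions, our conditions for uniqueness and non-uniqueness meet on the power laws, but not in general.

## References

[1] M. Ş. Ahunbay and M. Bichler. On the uniqueness of Bayesian coarse correlated equilibria in standard first-price and all-pay auctions. *SODA*, 2491–2537, 2025. Numbering follows arXiv:2401.01185, version of November 2024.

[2] M. Ş. Ahunbay and M. Bichler. Semicoarse correlated equilibria and LP-based guarantees for gradient dynamics in normal-form games. arXiv:2502.20466, 2025.

[3] M. Ş. Ahunbay, W. Zheng and T. Lin. Gradient dynamics in first-price auctions: iterative strategy elimination via cubic potentials. arXiv:2606.05108, 2026.

[4] S. Arora, E. Hazan and S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing* 8, 2012.

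[5] J. Bürgermeister, J. Durmann, M. Bichler, M. Ş. Ahunbay, B. Pradelski and M. Scarsini. Simultaneous gradient learning in first-price auctions. arXiv:2610.38487, 2026.

[6] S. Chawla and J. Hartline. Auctions with unique equilibria. *EC*, 2013.

[7] M. Feldman, B. Lucier and N. Nisan. Correlated and coarse equilibria of single-item auctions. *WINE*, 2016.

[8] Z. Feng, G. Guruganesh, C. Liaw, A. Mehta and A. Sethi. Convergence analysis of no-regret bidding algorithms in repeated auctions. *AAAI*, 2021.

[9] G. H. Hardy, J. E. Littlewood and G. Pólya. *Inequalities*, Chapter X. Cambridge University Press, 1934.

[10] J. Hartline, V. Syrgkanis and É. Tardos. No-regret learning in Bayesian games. *NeurIPS*, 2015.

[11] H. Moulin and J.-P. Vial. Strategically zero-sum games: the class of games whose completely mixed equilibria cannot be improved upon. *International Journal of Game Theory* 7, 1978.

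[12] R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6, 1981.

[13] G. Pavlov. Correlated equilibria and communication equilibria in all-pay auctions. *Review of Economic Design*, 2023.

[14] L. Zhang. Coarse revenue guarantee in first price auction and beyond. arXiv:2610.24901, 2026.
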